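\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}

\title[The stable isomorphism theorem for $\Sigma^*$-algebras]{A short proof of the stable isomorphism theorem for $\Sigma^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{note}[thm]{Note}
\newtheorem{notation}[thm]{Notation}

\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Kil}{\mathcal{K}}
\newcommand{\bw}{\Sigma^*}
\newcommand{\ssto}{\xrightarrow{\sigma}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\lip}[2]{{}_{\mathfrak{A}}\langle #1|#2\rangle}
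\newcommand{\rip}[2]{\langle #1|#2\rangle_{\mathfrak{B}}}

\begin{document}

\begin{abstract}
Bearden proved that two unital $\bw$-algebras with a countability property, called Property~(D), are strongly $\bw$-Morita equivalent exactly when their algebras of infinite matrices are $\bw$-isomorphic. We give a short, self-contained proof. The isomorphism is implemented by the polar part of one weighted Hankel matrix $[2^{-ij}x_{i+j}]$ over the imprimitivity bimodule, so no stabilization theorem is needed. Property~(D) is not used, and in fact turns out to be automatic.
\end{abstract}

\maketitle

\section{Introduction}

Morita equivalence of $C^*$-algebras is defined by the existence of a bimodule, but under a countability assumption it can be recognized from the algebras alone. By the theorem of Brown, Green, and Rieffel \cite{Bro,BGR}, two $\sigma$-unital $C^*$-algebras are strongly Morita equivalent precisely when they become isomorphic after tensoring with the compact operators. The textbook proofs (see \cite[Chapter~7]{Lan} and \cite[8.2.7]{BLM}) compare two infinite direct sums of modules by showing that each absorbs the other.

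The $\bw$-algebras of E.~B.~Davies \cite{Dav68} are the $C^*$-algebras of operators that are sequentially closed in the weak operator topology (WOT). C.~A.~Bearden developed a module theory and a Morita theory for them in \cite{Bear1,Bear2}. His second paper culminates in a stable isomorphism theorem \cite[Theorem~8.13]{Bear2}: unital $\bw$-algebras $\fA$ and $\fB$ with Property~(D) are strongly $\bw$-Morita equivalent if and only if the infinite matrix algebras $\M(\fA)$ and $\M(\fB)$ are $\bw$-isomorphic. The forward direction there rests on a $\bw$-version of Kasparov's stabilization theorem, weak quasibases, a criterion for orthogonal complementation, an Eilenberg swindle, and a $\bw$-module exterior tensor product. The converse uses transitivity of $\bw$-Morita equivalence, which is obtained from a $\bw$-module interior tensor product.

The purpose of this paper is to prove the theorem, for all unital $\bw$-algebras, without any of these tools. Realize an imprimitivity bimodule as a space of Hilbert space operators. Fullness provides contractions $x_1,x_2,\dots$ in it such that neither the $x_n$ nor the $x_n^*$ have a nonzero common null vector. If each term is listed infinitely often, a one-line estimate shows that
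\[ T=[\,2^{-ij}x_{i+j}\,]_{i,j\geq 1} \]
is injective. Its adjoint has the same shape, so it is injective too. The polar part of $T$ is therefore a unitary, and this unitary conjugates $\M(\fB)$ onto $\M(\fA)$.

The closest precedent for this argument is Mingo and Phillips's proof of Kasparov's stabilization theorem \cite{MP}. The device of repeating generators infinitely often, attaching decaying weights, and taking a polar decomposition is theirs. Their operator shows that the standard module absorbs a given one, and a further absorption is needed to reach stable isomorphism. What we add is the symmetric Hankel arrangement, which treats both algebras at once and which we have not seen elsewhere.

Section~2 contains the definitions. In Section~3 we prove a countability lemma and represent the bimodule by operators. Section~4 contains the estimate and the proof of the theorem, followed by a note showing that the same matrix works for $\sigma$-unital $C^*$-algebras. We take only definitions from \cite{Bear1,Bear2}. The proof of the theorem uses nothing beyond elementary operator theory and the construction of the Hilbert space induced by a $C^*$-module.

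\section{Background}

\subsection{$\bw$-algebras and infinite matrices}

Two elementary facts will be used freely. A WOT-convergent sequence of operators is bounded. Conversely, a bounded sequence $(T_n)$ in $B(\Hil,\Kil)$ is WOT-convergent as soon as $\langle T_n\zeta,\eta\rangle$ converges for all $\zeta$ and $\eta$ in total subsets of $\Hil$ and $\Kil$.

\begin{defn}[\cite{Dav68}]
A \emph{concrete $\bw$-algebra} is a nondegenerate, WOT sequentially closed $C^*$-subalgebra of some $B(\Hil)$. A \emph{$\bw$-algebra} is a $C^*$-algebra $\fB$ together with a notion of convergence of sequences, written $b_n\ssto b$, which is WOT-convergence in some faithful representation of $\fB$ as a concrete $\bw$-algebra. Every such representation is called a \emph{faithful $\bw$-representation}, and writing $\fB\subseteq B(\Hil)$ indicates that one has been fixed. A \emph{$\bw$-isomorphism} is a $*$-isomorphism that preserves $\sigma$-convergence in both directions. A subset of $\fB$ is \emph{$\sigma$-dense} if no proper subset of $\fB$ containing it is closed under $\sigma$-limits of sequences.
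\end{defn}

\begin{notation}
Let $\N=\{1,2,\dots\}$. For a subspace $E\subseteq B(\Hil,\Kil)$, let $\M(E)$ be the space of bounded operators $\Hil^{(\N)}\to\Kil^{(\N)}$ all of whose matrix entries lie in $E$. If $E$ is WOT sequentially closed, so is $\M(E)$. The entries of a product are the WOT-convergent sums $(ST)_{ij}=\sum_k S_{ik}T_{kj}$, so
\begin{equation}\label{prod}
\M(E)\,\M(F)\subseteq \M(G)\quad\text{if $EF\subseteq G$ and $G$ is WOT sequentially closed.}
\end{equation}

In particular, if $\fB\subseteq B(\Hil)$ is a $\bw$-algebra, then so is $\M(\fB)\subseteq B(\Hil^{(\N)})$. Its elements are the matrices over $\fB$ whose finite submatrices are uniformly bounded, and a sequence in it $\sigma$-converges exactly when it is bounded and $\sigma$-converges entrywise. Thus $\M(\fB)$ does not depend on the choice of faithful $\bw$-representation. We write $e_{ij}\otimes b$ for the matrix with $b$ in position $(i,j)$ and zeros elsewhere.
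\end{notation}

\subsection{$\bw$-modules and Morita equivalence}

Our reference for $C^*$-modules is \cite{Lan}. Inner products are linear in the second variable on right modules and in the first variable on left modules.

\begin{defn}[{\cite[Section~2.2 and Definition~3.1]{Bear2}}]
Let $\fX$ be a left or right $C^*$-module over a $\bw$-algebra. A sequence $(x_n)$ in $\fX$ \emph{$\sigma$-converges} to $x\in\fX$ if $\langle x_n|y\rangle\ssto\langle x|y\rangle$ for every $y\in\fX$. We call $\fX$ a \emph{$\bw$-module} if $(x_n)$ $\sigma$-converges to an element of $\fX$ whenever $(\langle x_n|y\rangle)$ is $\sigma$-convergent for every $y\in\fX$. We call $\fX$ \emph{$\sigma$-full} if its inner products span a $\sigma$-dense subspace of the algebra.
\end{defn}

\begin{defn}[{\cite[Definition~3.2]{Bear2}}]\label{Me}
Two $\bw$-algebras $\fA$ and $\fB$ are \emph{strongly $\bw$-Morita equivalent} if they admit a \emph{$\bw$-imprimitivity bimodule}, that is, an $\fA$--$\fB$ bimodule $\fX$ with the following properties:
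\begin{enumerate}
\item $\fX$ is a $\sigma$-full $\bw$-module both over $\fA$ (on the left) and over $\fB$ (on the right);
\item $\lip{x}{y}\,z=x\,\rip{y}{z}$ for $x,y,z\in\fX$;
\item the two module structures have the same $\sigma$-convergent sequences, with the same limits.
\end{enumerate}
\end{defn}

Finally, we recall the induced Hilbert space (see \cite[Proposition~4.5]{Lan} and the discussion after it). If $X$ is a right $C^*$-module over a nondegenerate $C^*$-algebra $B\subseteq B(\Hil)$, there is a Hilbert space $X\otimes_B\Hil$ in which the $B$-balanced simple tensors $x\otimes\zeta$ are total and
\[ \langle x\otimes\zeta,\,y\otimes\eta\rangle=\langle\zeta,\langle x|y\rangle\eta\rangle . \]
The map $S\mapsto S\otimes 1$ is a unital $*$-homomorphism from the adjointable operators on $X$ into $B(X\otimes_B\Hil)$. The operators $L_x\colon\Hil\to X\otimes_B\Hil$ given by $L_x\zeta=x\otimes\zeta$ satisfy $L_x^*L_y=\langle x|y\rangle$, so $x\mapsto L_x$ is a linear isometry.

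\section{Imprimitivity bimodules as spaces of operators}

The first lemma supplies all the countability we need. Its proof is modeled on the familiar argument that each set in a generated $\sigma$-ring depends on only countably many generators \cite[Section~5]{Hal}.

\begin{lemma}\label{count}
Let $\fB\subseteq B(\Hil)$ be a unital $\bw$-algebra, and let $D\subseteq\fB$ have $\sigma$-dense span. Then $\bigcap_{d\in D_0}\ker d=\{0\}$ for some countable $D_0\subseteq D$.
\end{lemma}

\begin{proof}
Let $\mathscr S$ consist of those $b\in\fB$ that vanish on $\bigcap_{d\in D_b}\ker d$ for some countable set $D_b\subseteq D$. Then $\mathscr S$ contains the span of $D$. If $b_n\in\mathscr S$ and $b_n\ssto b$, then $D_b=\bigcup_n D_{b_n}$ shows that $b\in\mathscr S$. Hence $\mathscr S=\fB$, and we take $D_0$ to be the set attached to the identity operator.
\end{proof}

\begin{note}\label{propD}
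Property~(D) \cite[Definition~8.11]{Bear2} asks that each $\sigma$-dense closed ideal $I\subseteq\fB$ with multiplier algebra $\fB$ contain a sequence $\sigma$-converging to $1$. Although we will not use this, every unital $\bw$-algebra has the property. Indeed, Lemma~\ref{count} gives contractions $d_k\in I$ with zero common kernel. Then $h=\sum_k2^{-k}d_k^*d_k\in I$ is injective, so $h^{1/n}\to1$ strongly.
\end{note}

The next proposition is the operator picture of a bimodule due to Bearden (cf.\ \cite[Proposition~3.9 and Note~6.4]{Bear2}). We prove it from the definitions.

\begin{prop}\label{concrete}
Let $\fA$ and $\fB\subseteq B(\Hil)$ be unital $\bw$-algebras, let $\fX$ be an $\fA$--$\fB$ $\bw$-imprimitivity bimodule, and put $\Kil=\fX\otimes_\fB\Hil$. Then $\{L_x:x\in\fX\}$ is WOT sequentially closed in $B(\Hil,\Kil)$, and there is a faithful $\bw$-representation $\pi\colon\fA\to B(\Kil)$ such that
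\begin{equation}\label{rels}
\pi(a)L_x\,b=L_{axb},\qquad L_xL_y^*=\pi(\lip{x}{y}),\qquad L_x^*L_y=\rip{x}{y}
\end{equation}
for all $a\in\fA$, $b\in\fB$, and $x,y\in\fX$.
\end{prop}

\begin{proof}
Suppose $L_{x_n}\to R$ in the WOT. Then $\rip{x_n}{y}\to R^*L_y$ for all $y\in\fX$. As $\fX$ is a $\bw$-module, some $x\in\fX$ satisfies $L_x^*L_y=R^*L_y$ for all $y$, and so $R=L_x$.

Next, $\fA$ acts on $\fX$ by adjointable operators. Indeed, by Definition~\ref{Me}~(2), the element $d=\rip{ax}{y}-\rip{x}{a^*y}$ satisfies $\fX d=0$. Hence $\rip{w}{z}\,d=0$ for all $w,z\in\fX$, which gives $d^*d=0$. So $\pi(a)(x\otimes\zeta)=ax\otimes\zeta$ defines a unital $*$-representation, and \eqref{rels} follows by evaluating on simple tensors.

Fix a faithful $\bw$-representation $\fA\subseteq B(\Kil_0)$. The set of inner products $\lip{x}{y}$ is self-adjoint and has zero common kernel by Lemma~\ref{count}, so the ranges of these operators are total in $\Kil_0$. The ranges of the $L_x$ are total in $\Kil$. Thus, for a bounded sequence $(a_n)$ in $\fA$,
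\begin{align*}
(a_n)\text{ $\sigma$-converges}
&\iff a_n\,\lip{x}{y}=\lip{a_nx}{y}\text{ $\sigma$-converges for all $x,y$}\\
&\iff L_y^*\pi(a_n)L_x=\rip{a_nx}{y}^{\,*}\text{ $\sigma$-converges for all $x,y$}\\
&\iff (\pi(a_n))\text{ is WOT-convergent.}
\end{align*}
The middle equivalence holds by Definition~\ref{Me}~(1) and (3): both sides say that $(a_nx)$ $\sigma$-converges in $\fX$ for every $x$.

Applied to $a,0,a,0,\dots$, this shows that $\pi$ is injective. So $\pi$ is isometric, and the boundedness assumption may be dropped. Applied to $a_1,a,a_2,a,\dots$, it shows that $a_n\ssto a$ if and only if $\pi(a_n)\to\pi(a)$ in the WOT. Finally, if $(\pi(a_n))$ is WOT-convergent, then $(a_n)$ has a $\sigma$-limit $a$, so the WOT-limit is $\pi(a)$. Thus $\pi(\fA)$ is WOT sequentially closed.
\end{proof}

\section{The stable isomorphism theorem}

The following estimate takes the place of the stabilization and absorption arguments.

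\begin{lemma}\label{hankel}
Let $(x_n)$ be a sequence of contractions in $B(\Hil,\Kil)$ in which each term occurs infinitely often, and suppose $\bigcap_n\ker x_n=\{0\}$. Then $T=[\,2^{-ij}x_{i+j}\,]_{i,j\in\N}$ is a bounded injective operator from $\Hil^{(\N)}$ to $\Kil^{(\N)}$.
\end{lemma}

\begin{proof}
The operator is bounded because $\sum_{i,j}2^{-ij}<\infty$. Suppose $T\zeta=0$ with $\zeta=(\zeta_j)\neq0$, and let $j$ be the first index with $\zeta_j\ne0$. Multiplying the $i$th coordinate of $T\zeta$ by $2^{ij}$ gives
\[
\|x_{i+j}\zeta_j\|=\Big\|\sum_{k\geq1}2^{-ik}\,x_{i+j+k}\,\zeta_{j+k}\Big\|\leq\frac{\|\zeta\|}{2^i-1}\qquad(i\in\N).
\]
Hence $x_n\zeta_j\to0$ as $n\to\infty$. Since each term recurs infinitely often, $x_n\zeta_j=0$ for every $n$. So $\zeta_j=0$, a contradiction.
\end{proof}

\begin{thm}\label{main}
Unital $\bw$-algebras $\fA$ and $\fB$ are strongly $\bw$-Morita equivalent if and only if $\M(\fA)$ and $\M(\fB)$ are $\bw$-isomorphic.
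\end{thm}

\begin{proof}
$(\implies)$ Let $\fX$ be a $\bw$-imprimitivity bimodule. By Proposition~\ref{concrete}, we may assume that $\fA\subseteq B(\Kil)$, $\fB\subseteq B(\Hil)$, and $\fX\subseteq B(\Hil,\Kil)$ are WOT sequentially closed, that the module actions are operator products, and that the inner products are $xy^*\in\fA$ and $x^*y\in\fB$.

Apply Lemma~\ref{count} to $\{x^*y:x,y\in\fX\}$ in $\fB$ and to $\{yx^*:x,y\in\fX\}$ in $\fA$, and collect the countably many elements of $\fX$ that occur. Since $\ker y\subseteq\ker x^*y$ and $\ker x^*\subseteq\ker yx^*$, rescaling and repeating them gives a sequence $(x_n)$ of contractions in $\fX$, with each term occurring infinitely often, such that
\[ \bigcap_n\ker x_n=\{0\}\qquad\text{and}\qquad\bigcap_n\ker x_n^*=\{0\}. \]
By Lemma~\ref{hankel}, both $T=[\,2^{-ij}x_{i+j}\,]\in\M(\fX)$ and $T^*=[\,2^{-ij}x_{i+j}^*\,]$ are injective. So in the polar decomposition $T=U|T|$, the operator $U\colon\Hil^{(\N)}\to\Kil^{(\N)}$ is unitary.

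We see that $U\in\M(\fX)$ by the usual argument for polar decompositions in $\bw$-algebras (cf.\ \cite{Dav69}). By \eqref{prod}, $T^*T$ lies in the unital $C^*$-algebra $\M(\fB)$, and hence $T(|T|+\frac1n)^{-1}\in\M(\fX)\M(\fB)\subseteq\M(\fX)$. These operators converge strongly to $U$, and $\M(\fX)$ is WOT sequentially closed.

Now \eqref{prod} gives
\[ U\,\M(\fB)\,U^*\subseteq\M(\fA)\qquad\text{and}\qquad U^*\,\M(\fA)\,U\subseteq\M(\fB). \]
Conjugation by a unitary is a WOT-homeomorphism, so $m\mapsto UmU^*$ is a $\bw$-isomorphism of $\M(\fB)$ onto $\M(\fA)$.

$(\impliedby)$ Let $\theta$ be a $\bw$-isomorphism of $\M(\fA)$ onto $\fC:=\M(\fB)\subseteq B(\Hil^{(\N)})$, and put $p=\theta(e_{11}\otimes1)$ and $q=e_{11}\otimes1$. The maps $a\mapsto\theta(e_{11}\otimes a)$ and $b\mapsto e_{11}\otimes b$ identify $\fA$ with $p\fC p$ and $\fB$ with $q\fC q$, and they turn $\sigma$-convergence into WOT-convergence. The space $\fX=p\fC q$ is WOT sequentially closed. With inner products $xy^*$ and $x^*y$, it is a $C^*$-module over each of these corners and satisfies Definition~\ref{Me}~(2).

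The elements $u_i=p(e_{i1}\otimes1)$ and $v_i=\theta(e_{1i}\otimes1)q$ belong to $\fX$. Since $\sum_ie_{ii}\otimes1=1$ in the WOT and $\theta$ preserves $\sigma$-limits,
\begin{equation}\label{sums}
\sum_i u_iu_i^*=p\qquad\text{and}\qquad\sum_i v_i^*v_i=q
\end{equation}
in the WOT. Thus $a=\sum_i(au_i)u_i^*$ for $a\in p\fC p$ and $b=\sum_iv_i^*(v_ib)$ for $b\in q\fC q$, so $\fX$ is $\sigma$-full on both sides.

Suppose $(x_n)$ is a sequence in $\fX$ such that $(x_n^*y)$ is WOT-convergent for every $y\in\fX$. The map $y\mapsto x_n^*y$ on $\fX$ has norm $\|x_n\|$, so $(x_n)$ is bounded by the uniform boundedness principle. By \eqref{sums}, the ranges of the $u_i$ are total in the range of $p$. As $x_n^*=x_n^*p$, it follows that $(x_n)$ has a WOT-limit $x\in\fX$. Conversely, if $x_n\to x$ in the WOT, then $x_n^*y\to x^*y$ for every $y\in\fX$, and these limits determine $x$. So $\fX$ is a right $\bw$-module whose $\sigma$-convergence is WOT-convergence. The same argument, applied to $(x_ny^*)$ with $v_i^*$ and $q$ in place of $u_i$ and $p$, shows that $\fX$ is a left $\bw$-module whose $\sigma$-convergence is also WOT-convergence. This establishes (1) and (3) of Definition~\ref{Me}.
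\end{proof}

\begin{note}[The $C^*$-case]
Lemma~\ref{hankel} also gives the nontrivial direction of the original theorem of \cite{BGR}. Let $X$ be an imprimitivity bimodule between $C^*$-algebras $A$ and $B$ with strictly positive elements $h_A$ and $h_B$. View $A$, $B$, and $X$ inside the linking algebra $\mathcal L$, and let $\K=\K(\ell^2)$. By fullness, there is a sequence $(x_n)$ of contractions in $X$, with each term occurring infinitely often, such that $h_A$ and $h_B$ lie in the closed spans of $\{x_mx_n^*\}$ and $\{x_m^*x_n\}$, respectively. Put
\[ T=\sum_{i,j}2^{-ij}\,e_{ij}\otimes x_{i+j}\in\K\otimes\mathcal L. \]

If $\rho\colon B\to B(\Hil)$ is nondegenerate, the common kernel of the operators $L_{x_n}\colon\Hil\to X\otimes_\rho\Hil$ is contained in $\ker\rho(h_B)=\{0\}$. So $(\mathrm{id}\otimes\rho)(T^*T)$ is injective by Lemma~\ref{hankel}. Every nondegenerate representation of $\K\otimes B$ is equivalent to some $\mathrm{id}\otimes\rho$, so no state of $\K\otimes B$ vanishes on $T^*T$. That is, $T^*T$ is strictly positive in $\K\otimes B$. By symmetry, $TT^*$ is strictly positive in $\K\otimes A$.

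Write $T=U|T|$ in a faithful representation of $\K\otimes\mathcal L$. Then $U^*U$ acts as the identity on $\K\otimes B$, and $UU^*$ acts as the identity on $\K\otimes A$. For $c\in\K\otimes B$ and $d\in\K\otimes A$,
\[ U\,|T|c|T|\,U^*=TcT^*\in\K\otimes A,\qquad U^*\,|T^*|d|T^*|\,U=T^*dT\in\K\otimes B. \]
By strict positivity, the elements $|T|c|T|$ and $|T^*|d|T^*|$ are dense in $\K\otimes B$ and $\K\otimes A$. Hence conjugation by $U$ is a $*$-isomorphism of $\K\otimes B$ onto $\K\otimes A$.
\end{note}

\end{document}
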